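\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\CT{\mathop{\rm CT}}
\def\tth{\tilde\theta}
\def\tih{\tilde h}
\def\qed{\hfill$\Box$}

\newtheorem{satz}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{korollar}[satz]{Corollary}

\title{Shadows and the minimal Euclidean weight\\ of self-dual codes over $\Z/k\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a self-dual code of length $n$ over $\Z/k\Z$, $k\geq 3$, has minimal Euclidean weight at most $2k[\frac{n}{24}]+2k$. The only exceptions are $n=23$, and $k=4$ with $n\equiv 23 \pmod{24}$, where the bound is larger by $k$. In particular, the Mallows--Sloane bound for Type~II codes, previously known in all lengths only for $k\leq 12$, holds for every modulus. We also show that the bound is not attained once $n$ exceeds a constant independent of $k$. Both results follow from theorems on unimodular lattices, proved by comparing a lattice with its shadow.
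\end{abstract}

\section{Introduction}

The classical upper bounds for self-dual codes and for unimodular lattices have the same shape. A doubly-even self-dual binary code of length $n$ has minimal weight at most $4[\frac{n}{24}]+4$ \cite{MS}, and an even unimodular lattice of dimension $n$ has minimal norm at most $2[\frac{n}{24}]+2$ \cite{MOS}. Using shadows, Rains \cite{R1} and Rains and Sloane \cite{RS} removed the evenness assumptions, with exceptions for $n\equiv 22\pmod{24}$ and for $n=23$, respectively. Self-dual codes over $\Z_k=\Z/k\Z$ lie between the two theories, and one expects their minimal Euclidean weight $d_E$ to satisfy
\begin{equation}\label{bound}
d_E\leq 2k\left[\frac{n}{24}\right]+2k .
\end{equation}
In this note we prove this for every $k$, up to an explicit list of exceptions.

\smallskip
The question has been studied mostly for Type~II codes, for which $k$ is even and all Euclidean weights are divisible by $2k$. The case $k=4$ is due to Bonnecaze, Sol\'e, Bachoc and Mourrain \cite{BSBM}. Bannai, Dougherty, Harada and Oura \cite{BDHO} obtained (\ref{bound}) for all even $k$ under the assumption $[\frac{n}{24}]\leq\frac{k}{2}-2$, in which case it is a consequence of the bound for lattices. Harada and Miezaki \cite{HM} removed the assumption for $k=6$, $8$, $10$, $12$, leaving the moduli $k\geq 14$ open. (These two papers write $2k$ for our $k$.) Miezaki \cite{Mi} showed that for these small moduli equality occurs in only finitely many lengths. For codes not of Type~II, the bound is known, with some exceptional lengths, for $k=2$ \cite{R1}, $k=3$ \cite{MS} and $k=4$ \cite{R2}, for $n\leq 48$ \cite{Ha}, and when $k$ is large enough for \cite{RS} to apply. We know of no earlier result covering all lengths for such codes when $k\geq5$.

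We use the idea by which Elkies \cite{El} and H\"ohn \cite{Ho} described the lattices and the vertex operator superalgebras with long shadows. The theta series is a polynomial in two generators, and the same polynomial gives the theta series of the shadow. Each of its coefficients can therefore be computed in both cusps of the theta group. As in \cite{RS}, the shadow fixes the sign of one coefficient. For a code, the other cusp also sees the vectors of the coordinate frame, and they contribute terms of both signs. The new point is that the coefficients of a power of $1/\Delta$ grow fast enough, in the relevant range, to absorb the negative terms for all moduli at once. The same estimate shows that for large $n$ the right side of (\ref{bound}) can be lowered by a fixed proportion, uniformly in $k$.

\medskip
We fix the terminology. A {\it unimodular lattice} is a lattice $L\subset\R^n$, $n\geq1$, equal to its dual. The {\it norm} of $v$ is $|v|^2=(v,v)$. The {\it shadow} $L'$ consists of the vectors $w/2$, where $w\in L$ satisfies $(w,v)\equiv(v,v)\pmod 2$ for all $v\in L$. The theta series of a discrete set $X$ is $\theta_X=\sum_{v\in X}q^{|v|^2}$. We put $\theta=\theta_{\Z}$, $\tth=\theta_{\Z+1/2}$ and
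$$\Delta=q^2\prod_{j\geq1}(1-q^{2j})^{24},\quad
h=q^{-1}\prod_{j\geq1}(1+q^{2j-1})^{24},\quad
\tih=2^{12}q^2\prod_{j\geq1}(1+q^{2j})^{24}.$$
Jacobi's product formulas give $h^2=\theta^{24}/\Delta$ and $\tih^2=\tth^{24}/\Delta$.

The only result on modular forms that we need is the following (\cite{SPLAG}, Ch.~7, Th.~7 for $L$, and \cite{CS} for $L'$). For every unimodular lattice $L$ of dimension $n$ there is a polynomial $P(x)=\sum_{i} a_ix^i$ of degree at most $\frac{n}{8}$ with
\begin{equation}\label{poly}
\theta_L=\theta^n\,P(1/h),\qquad \theta_{L'}=\tth^{\,n}\,P(-1/\tih).
\end{equation}

We write $D=q\frac{d}{dq}$. The coefficient of $q^j$ in a Laurent series $F$ is $[q^j]F$, and its constant term is $\CT(F)$. The notation $F\preceq G$ means that $G-F$ has nonnegative coefficients.\section{Upper bounds}

Throughout this section $L$ is a unimodular lattice of dimension $n$, and $M$ is a sublattice spanned by pairwise orthogonal vectors of norm at least $3$. The rank of $M$ is arbitrary. For $M=0$ the first theorem is the bound of Rains and Sloane.

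\begin{satz}\label{thbound}
The set $L\setminus M$ contains a vector of norm at most $2[\frac{n}{24}]+3$. It contains a vector of norm at most $2[\frac{n}{24}]+2$, except possibly if $n=23$, or if $n\equiv23\pmod{24}$ and $M\cong2\Z^n$.
\end{satz}

We prepare the proof. Choose an integer $N$ with $s:=24N-n\geq1$ and write
$$E=q^{2N}\Delta^{-N}=\sum_{i\geq0}p(i)\,q^{2i},\qquad p(i)>0.$$
Logarithmic differentiation gives $i\,p(i)=24N\sum_{j=1}^i\sigma(j)\,p(i-j)$, where $\sigma(j)$ is the sum of the divisors of $j$. Keeping only the first term, we get
\begin{equation}\label{growth}
p(i-1)\leq\frac{i}{24N}\,p(i)\qquad(i\geq1).
\end{equation}
In particular,
\begin{equation}\label{Epos}
\begin{array}{ll}
(1-12q^2)E\succeq0 &\hbox{up to degree $4N$},\\[2pt]
(1-12q^2)E\succeq\frac12E &\hbox{up to degree $2N$}.
\end{array}
\end{equation}
We set $q_0=1/\sqrt{12}$, and $F(q_0)$ denotes the value of a $q$-series $F$ at $q=q_0$.

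For a sublattice $K$ of $L$ and $e\in\{0,1,2\}$ define
$$W_K=n\,\theta_K\,D\theta-\theta\,D\theta_K,\qquad
A_e(K)=\CT\left(h^e\,\theta^{s-1}\,W_K\,\Delta^{-N}\right).$$
These expressions are sums over the vectors of $K$. Hence
\begin{equation}\label{additive}
A_e(L)=A_e(M)+\sum_{v\in L\setminus M}\alpha_e(|v|^2),
\end{equation}
where
$$\alpha_e(j)=\CT\left(q^j\,(nD\theta-j\theta)\,h^e\,\theta^{s-1}\Delta^{-N}\right).$$
Note that $\alpha_e(j)=0$ for $j>2N+e$.

The first lemma contains the information from the shadow. Its parts i) and ii) are a form of the argument in \cite{RS}.

\begin{lemma}\label{lemshadow}
One has the following:
\begin{description}
\item[\rm i)] $A_0(L)\leq0$.
\item[\rm ii)] If $A_0(L)=0$, then $A_1(L)=0$.
\item[\rm iii)] $A_2(L)\geq\beta A_0(L)$ for every $\beta\geq\tih(q_0)^2$.
\end{description}
\end{lemma}
{\bf Proof:} Put $\widetilde W=n\,\theta_{L'}D\tth-\tth\,D\theta_{L'}$ and $S_e=\CT(\tih^e\,\tth^{s-1}\widetilde W\Delta^{-N})$. By (\ref{poly}) we have $W_L=-\theta^{n+1}D\big(P(1/h)\big)$ and $\widetilde W=-\tth^{\,n+1}D\big(P(-1/\tih)\big)$. Since $n+s=24N$, this gives
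\begin{align*}
\theta^{s-1}W_L\,\Delta^{-N}&=\sum_i i\,a_i\,h^{2N-i}\,\frac{Dh}{h},\\
\tth^{s-1}\widetilde W\Delta^{-N}&=\sum_i(-1)^i\,i\,a_i\,\tih^{2N-i}\,\frac{D\tih}{\tih}.
\end{align*}
For a nonzero Laurent series $X$ and an integer $j$, the constant term of $X^j\,DX/X$ is zero if $j\neq0$ and is the order of $X$ if $j=0$. The orders of $h$ and $\tih$ are $-1$ and $2$. Setting $a_i=0$ for $i>\frac n8$, we obtain
\begin{equation}\label{twocusps}
A_e(L)=-(2N+e)\,a_{2N+e}=-\tfrac12(-1)^eS_e .
\end{equation}

The second of the two expansions also shows that $\tth^{s-1}\widetilde W$ involves only even powers of $q$. By definition,
$$\tth^{s-1}\widetilde W=\sum_{l\geq0}t_l\,q^{2l}
=\sum_{v\in L'}\ \sum_{b_1,\dots,b_s\in\Z+\frac12}\left(nb_1^2-|v|^2\right)q^{|v|^2+b_1^2+\cdots+b_s^2}.$$
In a term with exponent at most $2N$ one has
$$|v|^2\leq2N-\frac s4=\frac n4-4N<nb_1^2 .$$
Therefore $t_l\geq0$ for $l\leq N$. Now
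$$S_e=\sum_{l=0}^Nt_l\cdot[q^{2N-2l}](\tih^eE),\qquad\hbox{in particular}\qquad S_0=\sum_{l=0}^Nt_l\,p(N-l).$$
Thus $S_0\geq0$. If $S_0=0$, then $t_0,\dots,t_N$ vanish and so does $S_1$. Finally, (\ref{growth}) gives $p(i-j)\leq q_0^{2j}p(i)$ for $0\leq j\leq i\leq N$. Hence $[q^{2i}](\tih^2E)\leq\tih(q_0)^2p(i)$ for $i\leq N$, and $S_2\leq\tih(q_0)^2S_0$. The three statements follow from (\ref{twocusps}). \qed

\medskip
We turn to the sublattice $M$. For an integer $k\geq3$ let $f_k=\sum_{b\in\Z}q^{kb^2}$, and let $f_\infty=1$. Let $k_1,\dots,k_n$ be the norms of the orthogonal generators of $M$, padded with $\infty$ if the rank of $M$ is less than $n$. Then $\theta_M=\prod_if_{k_i}$ and
$$W_M=\sum_{i=1}^nw_{k_i}\prod_{j\neq i}f_{k_j},\qquad\hbox{where}\quad w_k=f_k\,D\theta-\theta\,Df_k .$$
For finite $k$ the series $w_k$ has negative coefficients. They disappear after division by $1-12q^2$.

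\begin{lemma}\label{lemframe}
For $3\leq k\leq\infty$ the series $u_k=w_k/(1-12q^2)$ has nonnegative coefficients. Its coefficients of odd degree are at least $\frac23$. For $k\geq5$ its coefficients of even degree $\geq4$ are positive.
\end{lemma}
{\bf Proof:} We have
$$w_k=\sum_{j\geq1}c_j\,q^j=\sum_{a,b\in\Z}(a^2-kb^2)\,q^{a^2+kb^2},$$
where only $b=0$ occurs if $k=\infty$. So $c_1=2$ and $c_2=0$. For $j\geq3$ the equation $a^2+kb^2=j$ has at most $4\sqrt{j/3}\leq\frac43j$ solutions with $b\neq0$. Each contributes at least $-j$ to $c_j$, and the solutions with $b=0$ contribute positively. Hence $c_j\geq-\frac43j^2$. We shall use
$$\sum_{t\geq1}(2t+1)^2\,12^{-t}=\frac{1273}{1331}<1 .$$
In odd degrees this gives
$$12^{-m}\,[q^{2m+1}]u_k=\sum_{t=0}^mc_{2t+1}12^{-t}\geq2-\frac43=\frac23 .$$
If $k\geq5$, then $c_4=8$. Since $2t+4\leq2(2t+1)$ for $t\geq1$, we get
$$12^{-m}\,[q^{2m+4}]u_k=\sum_{t=0}^mc_{2t+4}12^{-t}\geq8-\frac{16}3>0 .$$

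For $k=3$ and $k=4$ the even part of $w_k$ vanishes. If $k=4$, the even exponents come from $a=2a'$, and exchanging $a'$ and $b$ changes the sign of $a^2-4b^2$. If $k=3$, they come from $a\equiv b\pmod2$. The corresponding numbers $z=a+b\sqrt{-3}$ form a lattice stable under multiplication by a primitive cube root of unity. The sum of $a^2-3b^2={\rm Re}\,z^2$ over each orbit is zero. \qed

\medskip\noindent
{\bf Proof of Theorem~\ref{thbound}:} Take $N=[\frac n{24}]+1$, so that $1\leq s\leq24$. The definition of $A_e(M)$ can be written as
\begin{equation}\label{AM}
A_e(M)=[q^{2N+e}]\Big((qh)^e\cdot\theta^{s-1}\cdot\sum_{i=1}^nu_{k_i}\prod_{j\neq i}f_{k_j}\cdot(1-12q^2)E\Big).
\end{equation}
By Lemma~\ref{lemframe} and (\ref{Epos}), every factor has nonnegative coefficients up to degree $4N\geq2N+e$. All factors other than the $u_{k_i}$ have constant term $1$. Hence $A_0(M)\geq0$ and $A_1(M)\geq[q^{2N+1}]u_{k_1}>0$.

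Suppose that $L\setminus M$ has no vector of norm at most $2N+1$. Then (\ref{additive}) gives $A_0(L)=A_0(M)\geq0$ and $A_1(L)=A_1(M)>0$. This contradicts parts i) and ii) of Lemma~\ref{lemshadow}, and the first statement is proved.

For the second statement it suffices, by (\ref{additive}) and Lemma~\ref{lemshadow}~i), to show that $A_0(M)>0$. We exhibit a positive term in (\ref{AM}).

If $s\geq2$, take the term of degree $1$ in $\theta^{s-1}$ and the term of degree $2N-1$ in $u_{k_1}$. If $s=1$, then $n\equiv23\pmod{24}$. Outside the excluded cases we then have $N\geq2$, and some $k_j$ is different from $4$. If $k_j\geq5$, take the term of degree $2N$ in $u_{k_j}$. If $k_j=3$, take the term of degree $3$ in $f_{k_j}$ and the term of degree $2N-3$ in $u_{k_i}$ for some $i\neq j$. \qed

\medskip
In large dimensions the bound is not sharp. As in \cite{MOS} and \cite{R3}, we show this by combining two coefficients of $P$. The point is to make all estimates independent of $M$.

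\begin{satz}\label{thasymp}
There are absolute constants $\varepsilon>0$ and $n_0$ such that for $n\geq n_0$ the set $L\setminus M$ contains a vector of norm at most $(\frac1{12}-\varepsilon)\,n$.
\end{satz}
{\bf Proof:} This time choose $N$ such that $2\leq s\leq25$.

\smallskip\noindent
{\it Step 1. There is an absolute constant $\beta\geq\tih(q_0)^2$ with $A_2(M)<\beta A_0(M)$.}

Let $B=\theta_ME=\sum_ib_iq^i$ and $m_i=\max(b_i,b_{i-1})$. By (\ref{Epos}) we have $b_i\geq12\,b_{i-2}\geq0$ for $i\leq4N$. This gives $b_{i-t}\leq q_0^{t-1}m_i$ for all $t\geq0$. So every power series $F\succeq0$ converging at $q_0$ satisfies
\begin{equation}\label{major}
[q^i](FB)\leq q_0^{-1}F(q_0)\,m_i\qquad(i\leq4N).
\end{equation}

Next we bound the growth of the $m_i$ from above. One has
$$D\theta_M\preceq\theta_M\sum_{i=1}^nDf_{k_i}\preceq2n\,\theta_M\sum_{t\geq1}t\,q^t,\qquad
DE=48N\,E\sum_{j\geq1}\sigma(j)\,q^{2j}.$$
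Since $n\leq24N$ and $\sigma(j)\leq j^2$, it follows that $DB\preceq Nq\,\Psi B$ with $\Psi=96\sum_{t\geq1}t^2q^{t-1}$. By (\ref{major}) we get $i\,b_i\leq Nq_0^{-1}\Psi(q_0)\,m_{i-1}$ for $1\leq i\leq4N$. With the absolute constant $\gamma=q_0^{-1}\Psi(q_0)>1$ this yields $m_i\leq\gamma\,m_{i-1}$ for $N\leq i\leq4N$. In particular,
$$m_{2N+2}\leq\gamma^3\,m_{2N-1}.$$

To bound $A_2(M)$, use $W_M\preceq n\,\theta_MD\theta$ and $\theta^{s-1}\preceq\theta^{24}$. With $\Phi=(qh)^2\,\theta^{24}D\theta$ we find
$$A_2(M)\leq n\,[q^{2N+2}](\Phi B)\leq n\,q_0^{-1}\Phi(q_0)\,\gamma^3\,m_{2N-1}.$$

On the other hand, Lemma~\ref{lemframe} shows that all coefficients of positive degree in $\theta u_k$ are at least $\frac23$. The coefficients of $(1+q)f_k$ are at most $2$. As $s\geq2$, we conclude that
$$\theta^{s-1}u_k\succeq\tfrac13\,q(1+q)f_k .$$
Inserting this and the second line of (\ref{Epos}) into (\ref{AM}) gives
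$$A_0(M)\geq\frac n6\,[q^{2N}]\big(q(1+q)B\big)\geq\frac n6\,m_{2N-1}.$$
Here $m_{2N-1}\geq p(N-1)>0$. So any $\beta$ larger than both $\tih(q_0)^2$ and $6\,q_0^{-1}\Phi(q_0)\gamma^3$ has the required property. We fix such a $\beta$.

\smallskip\noindent
{\it Step 2. There is an absolute constant $\delta>0$ such that $\alpha_2(j)\leq\beta\alpha_0(j)$ whenever $N\geq1/\delta$ and $j>2N(1-\delta)$.}

We shall take $\delta\leq\frac1{13}$, so that $n/j\leq13$. Both sides vanish for $j>2N+2$, so let $d=2N+2-j\geq0$. From the definition of $\alpha_e$,
$$\alpha_2(j)-\beta\alpha_0(j)=-j\,[q^d](RE),$$
where
$$R=\sum_{t\geq0}r_tq^t=\Big(\theta-\frac nj\,D\theta\Big)\,\theta^{s-1}\big((qh)^2-\beta q^2\big).$$
One has $r_0=1$ and $r_1=48+2s-2n/j\geq26$. Moreover $|r_t|\leq\rho_t$, where
$$\sum_{t\geq0}\rho_tq^t=(\theta+13\,D\theta)\,\theta^{24}\big((qh)^2+\beta q^2\big).$$
This series is independent of $L$, $M$ and $j$, and it converges for $|q|<1$. We can therefore choose an absolute constant $\delta\in(0,\frac1{13}]$ with
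$$\sum_{t\geq1}\rho_{2t+\nu}\,\delta^t<1\qquad\hbox{for $\nu=0$ and $\nu=1$.}$$
Write $d=2i+\nu$ with $\nu\in\{0,1\}$. Then $i<\delta N+1\leq24\,\delta N$, and (\ref{growth}) gives $p(i-t)\leq\delta^tp(i)$ for $0\leq t\leq i$. Consequently
$$[q^d](RE)=\sum_{t=0}^ir_{2t+\nu}\,p(i-t)\geq p(i)\Big(1-\sum_{t\geq1}\rho_{2t+\nu}\,\delta^t\Big)>0 .$$

\smallskip\noindent
{\it Step 3.} Let $n\geq n_0:=50/\delta$, which implies $N\geq1/\delta$. Suppose that all vectors of $L\setminus M$ had norm greater than $2N(1-\delta)$. Then (\ref{additive}) and Steps~1 and~2 would give $A_2(L)<\beta A_0(L)$, contrary to Lemma~\ref{lemshadow}~iii). So $L\setminus M$ contains a vector of norm at most
$$2N(1-\delta)\leq(1-\delta)\,\frac{n+25}{12}\leq\Big(\frac1{12}-\frac\delta{24}\Big)\,n,$$
and we can take $\varepsilon=\delta/24$. \qed

\section{Relations to codes}

A {\it self-dual code} of length $n$ over $\Z_k$ is a subgroup $C\subset\Z_k^n$ equal to its annihilator under the standard bilinear form. The {\it Euclidean weight} of a word is the least value of $\sum x_i^2$ over its lifts $x\in\Z^n$, and $d_E$ is the least Euclidean weight of a nonzero word of $C$.

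\begin{korollar}\label{corcodes}
Let $C$ be a self-dual code of length $n$ over $\Z_k$, where $k\geq3$.
\begin{description}
\item[\rm (1)] One has $d_E\leq2k[\frac n{24}]+2k$, except possibly if $n=23$, or if $k=4$ and $n\equiv23\pmod{24}$. In these cases $d_E\leq2k[\frac n{24}]+3k$.
\item[\rm (2)] If $n\geq n_0$, then $d_E\leq(\frac1{12}-\varepsilon)\,kn$, with the constants of Theorem~\ref{thasymp}. In particular, the bound (\ref{bound}) is attained in only finitely many lengths, even if $k$ is allowed to vary.
\end{description}
\end{korollar}
{\bf Proof:} Let
$$L=\frac1{\sqrt k}\,\{x\in\Z^n\mid x\bmod k\in C\},\qquad M=\sqrt k\,\Z^n\subset L .$$
The dual of $L$ is the lattice built in the same way from $C^\perp$, so $L$ is unimodular. The sublattice $M$ is spanned by $n$ orthogonal vectors of norm $k$, and $M\cong2\Z^n$ exactly if $k=4$. The vectors of $L\setminus M$ come from the lifts of the nonzero codewords, so their minimal norm is $d_E/k$. Now apply Theorems~\ref{thbound} and~\ref{thasymp}. \qed

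\medskip
The lattice of a Type~II code is even, so the length is divisible by $8$ and no exception occurs. Adding the binary case from \cite{MS} and passing to the notation of \cite{BDHO,HM}, we obtain the bound asked for there.

\begin{korollar}
For all $k\geq1$ and all $n$, a Type~II code of length $n$ over $\Z_{2k}$ has minimal Euclidean weight at most $4k[\frac n{24}]+4k$.
\end{korollar}

Together with Rains' theorem for binary codes \cite{R1}, Corollary~\ref{corcodes} establishes (\ref{bound}) for every modulus. The complete list of exceptions is: $n=23$; $k=4$ and $n\equiv23\pmod{24}$; and $k=2$ and $n\equiv22\pmod{24}$.

\medskip
{\it Remarks:\/} The exception $n=23$ in Theorem~\ref{thbound} is necessary. It is realized by the shorter Leech lattice of minimal norm $3$, the last of the lattices with long shadow listed in \cite{El}. The exception for $k=4$ is the one found in \cite{R2}. In our proof it arises because the even part of $w_4$ vanishes.

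\smallskip
The constants in Theorem~\ref{thasymp} are effective, but the proof gives only a very small $\varepsilon$. For binary and ternary codes and for $M=0$, much better constants are known \cite{KL,R3}. We do not know the best value of $\varepsilon$ that is valid for all $k$.

\begin{thebibliography}{99}

\bibitem{BDHO} E.~Bannai, S.~T.~Dougherty, M.~Harada and M.~Oura, {\it Type II codes, even unimodular lattices, and invariant rings}, IEEE Trans. Inform. Theory {\bf 45} (1999), 1194--1205.

\bibitem{BSBM} A.~Bonnecaze, P.~Sol\'e, C.~Bachoc and B.~Mourrain, {\it Type II codes over $\Z_4$}, IEEE Trans. Inform. Theory {\bf 43} (1997), 969--976.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, {\it A new upper bound for the minimum of an integral lattice of determinant $1$}, Bull. Amer. Math. Soc. {\bf 23} (1990), 383--387.

\bibitem{SPLAG} J.~H.~Conway and N.~J.~A.~Sloane, {\it Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

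\bibitem{El} N.~D.~Elkies, {\it Lattices and codes with long shadows}, Math. Res. Lett. {\bf 2} (1995), 643--651.

\bibitem{Ha} M.~Harada, {\it Extremal Type I $\Z_k$-codes and $k$-frames of odd unimodular lattices}, IEEE Trans. Inform. Theory {\bf 61} (2015), 72--81.

\bibitem{HM} M.~Harada and T.~Miezaki, {\it An upper bound on the minimum weight of Type II $\Z_{2k}$-codes}, J. Combin. Theory Ser. A {\bf 118} (2011), 190--196.

\bibitem{Ho} G.~H\"ohn, {\it Self-dual vertex operator superalgebras with shadows of large minimal weight}, Internat. Math. Res. Notices (1997), 613--621.

\bibitem{KL} I.~Krasikov and S.~Litsyn, {\it An improved upper bound on the minimum distance of doubly-even self-dual codes}, IEEE Trans. Inform. Theory {\bf 46} (2000), 274--278.

\bibitem{MOS} C.~L.~Mallows, A.~M.~Odlyzko and N.~J.~A.~Sloane, {\it Upper bounds for modular forms, lattices, and codes}, J. Algebra {\bf 36} (1975), 68--76.

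\bibitem{MS} C.~L.~Mallows and N.~J.~A.~Sloane, {\it An upper bound for self-dual codes}, Inform. and Control {\bf 22} (1973), 188--200.

\bibitem{Mi} T.~Miezaki, {\it Nonexistence for extremal Type II $\Z_{2k}$-codes}, Kumamoto J. Math. {\bf 23} (2010), 27--35.

\bibitem{R1} E.~M.~Rains, {\it Shadow bounds for self-dual codes}, IEEE Trans. Inform. Theory {\bf 44} (1998), 134--139.

\bibitem{R2} E.~M.~Rains, {\it Bounds for self-dual codes over $\Z_4$}, Finite Fields Appl. {\bf 6} (2000), 146--163.

\bibitem{R3} E.~M.~Rains, {\it New asymptotic bounds for self-dual codes and lattices}, IEEE Trans. Inform. Theory {\bf 49} (2003), 1261--1274.

\bibitem{RS} E.~M.~Rains and N.~J.~A.~Sloane, {\it The shadow theory of modular and unimodular lattices}, J. Number Theory {\bf 73} (1998), 359--389.

\end{thebibliography}

\end{document}
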